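\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,mathtools,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Singular solutions without sign conditions]{B\^ocher and Liouville theorems for nonlocal equations without sign conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study isolated singularities of sign-changing solutions to nonlocal linear equations of order $2s$ with measurable kernels. We prove that the singularities of order at most $n-\delta$, and the entire solutions of growth at most $2s-\delta$, form spaces of dimension $O(\delta^{-\theta})$, where $\theta=(2n+4s)/(n+4s)$. This exponent is optimal, and the space of all isolated singularities can be infinite dimensional for operators arbitrarily close to the fractional Laplacian. We also find the exact modulus of continuity of the kernel under which every isolated singularity, with no sign or growth assumption, is a monopole plus a dipole.
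\end{abstract}

\maketitle

\section{Introduction}

An isolated singularity is the simplest way in which a solution of an elliptic equation can fail to be regular, and the classification of such singularities underlies much of potential theory. For the Laplace equation the classification has two parts. B\^ocher~\cite{Boc03} showed that a singularity of one sign is a multiple of the fundamental solution. A singularity that changes sign is a series of multipoles, and only finitely many multipoles lie below any given order.

Both parts survive for second-order equations in divergence form with measurable coefficients. For the first we refer to Gilbarg--Serrin~\cite{GS56}, Serrin~\cite{Ser65}, and Serrin--Weinberger~\cite{SW66}. The second is equivalent, by inversion, to the finite dimensionality of the space of entire solutions of growth at most $d$, and it was settled much later. Avellaneda--Lin~\cite{AL89} treated periodic coefficients. The general case, with the sharp bound $Cd^{n-1}$, came with the work of Colding--Minicozzi~\cite{CM97,CM98} and Li~\cite{Li97} on Yau's conjecture; see also Li--Wang~\cite{LW00}.

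For nonlocal equations the first part is now well developed. B\^ocher type theorems for nonnegative solutions are due to Li--Wu--Xu~\cite{LWX18}, Li--Liu--Wu--Xu~\cite{LLWX20}, and Klimsiak~\cite{Kli25}. Semilinear equations are treated by Dunst--Klimsiak~\cite{DK26} and Li--Shen--Xie~\cite{LSX26}, and equations of fractional $p$-Laplace type by Kim--Lee~\cite{KL24}. Our starting point is the work of Kim--Lee~\cite{KL25} on the operators
\begin{equation*}
\cL u(x)=2\,\mathrm{p.v.}\int_{\R^n}(u(x)-u(y))k(x,y)\dd y,
\end{equation*}
where $n\geq2$, $s\in(0,1)$, and $k$ is a measurable function with
\begin{equation}\label{eq-k}
\Lambda^{-1}|x-y|^{-n-2s}\leq k(x,y)=k(y,x)\leq\Lambda|x-y|^{-n-2s}.
\end{equation}
We keep these assumptions throughout. Kim and Lee constructed a fundamental solution $\Phi\eqsim|x|^{2s-n}$ for $\cL$ and proved the following; see Section~\ref{sec-prelim} for the notion of an $\cL$-harmonic function.

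\begin{theorem}\cite{KL25}\label{thm-KL}
Let $\Omega$ be an open neighborhood of $0$ and let $u$ be $\cL$-harmonic in $\Omega\setminus\{0\}$.
\begin{enumerate}[(i)]
\item If $\inf_\Omega u>-\infty$, then $u=a\Phi+v$ with $a\geq0$ and $v$ $\cL$-harmonic in $\Omega$.
\item If $\Omega=\R^n$ and $u$ has a one-sided bound near $0$ and a one-sided bound near infinity, then $u=a\Phi+b$ with $a,b\in\R$.
\end{enumerate}
\end{theorem}

All these results assume a sign. For translation invariant operators one can often do without it by means of distribution theory, as in the Liouville theorems of Fall~\cite{Fal16} and Fall--Weth~\cite{FW16}. That method is unavailable for measurable kernels, and to our knowledge the second part of the classification has not been carried out for them. This is the purpose of the present paper.

Let
\begin{align*}
\cP&=\{P: P\text{ is $\cL$-harmonic in }\R^n\setminus\{0\}\text{ and }P(x)\to0\text{ as }|x|\to\infty\},\\
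\cH&=\{H: H\text{ is $\cL$-harmonic in }\R^n\}.
\end{align*}
Every solution in a punctured neighborhood of $0$ is, in exactly one way, the sum of an element of $\cP$ and a regular solution (Proposition~\ref{prop-split}). Thus $\cP$ is the space of all isolated singularities at the origin. Solutions of nonlocal equations are by definition locally integrable and have finite tails, which forces them to be $o(|x|^{-n})$ at the origin and $o(|x|^{2s})$ at infinity. For $\delta\in(0,2s]$ we therefore set
\begin{equation*}
\cP_\delta=\{P\in\cP:P=O(|x|^{\delta-n})\text{ at }0\},\qquad
\cH_\delta=\{H\in\cH:H=O(|x|^{2s-\delta})\text{ at }\infty\}.
\end{equation*}
By Theorem~\ref{thm-KL}, $\cP_{2s}=\R\Phi$ and $\cH_{2s}=\R$. Our first result covers the whole range of $\delta$.

\begin{theorem}[Liouville theorem without sign condition]\label{thm-dim}
There is a constant $C=C(n,s,\Lambda)$ such that for all $\delta\in(0,2s]$
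\begin{equation}\label{eq-dim}
\dim\cP_\delta+\dim\cH_\delta\leq C\delta^{-\theta},\qquad\theta\coloneqq\frac{2n+4s}{n+4s}.
\end{equation}
Let $(P_i)$ and $(H_i)$ be bases of $\cP_\delta$ and $\cH_\delta$. If $u$ is $\cL$-harmonic in $\Omega\setminus\{0\}$ and $u=O(|x|^{\delta-n})$ at $0\in\Omega$, then
\begin{equation*}
u=\sum_ia_iP_i+v
\end{equation*}
with constants $a_i$ and a function $v$ that is $\cL$-harmonic in $\Omega$. If moreover $\Omega=\R^n$ and $u=O(|x|^{2s-\delta})$ at infinity, then $v=\sum_ib_iH_i$ with constants $b_i$.
\end{theorem}

In particular, the orders of the isolated singularities of a given operator can accumulate only at $n$. For the fractional Laplacian, the whole space $\cP$ is spanned by $|x|^{2s-n}$ and, if $s>1/2$, its first derivatives. This suggests that the blow-up of \eqref{eq-dim} as $\delta\to0$ could be an artifact of the proof, at least for kernels close to $|x-y|^{-n-2s}$. In fact the exponent $\theta$ is exact.

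\begin{theorem}\label{thm-sharp}
For every $\varepsilon\in(0,1/2]$ there are $c>0$ and a symmetric kernel with $\big||x-y|^{n+2s}k(x,y)-1\big|\leq\varepsilon$ such that
\begin{equation*}
\dim\cP_\delta\geq c\,\delta^{-\theta}\quad\text{for all }\delta\in(0,2s].
\end{equation*}
There is also a kernel satisfying \eqref{eq-k} for which $\dim\cH_\delta$ has the same lower bound.
\end{theorem}

So the sign conditions in Theorem~\ref{thm-KL} exclude, in general, an infinite dimensional space of solutions. We next ask for which kernels the classification is the same as for the fractional Laplacian, with no assumption on the solution at all. By a \emph{modulus} we mean a bounded, nondecreasing, concave function $\omega:(0,\infty)\to(0,\infty)$ with $\omega(0+)=0$. Suppose that
\begin{equation}\label{eq-close}
|k(x,y)-k_0(x-y)|\leq\frac{\omega(|x|+|y|)}{|x-y|^{n+2s}}
\end{equation}
for a measurable translation invariant kernel $k_0(x-y)$ satisfying \eqref{eq-k}. This is a continuity assumption at the singular point only. It holds, with $\omega$ a power near $0$, if $k$ is H\"older continuous under translations in the sense of Kim--Weidner~\cite{KW24}. We write $\cL_0$ for the operator with kernel $k_0$ and $\Phi_0$ for its fundamental solution.

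\begin{theorem}[B\^ocher theorem without sign condition]\label{thm-Bocher}
Assume \eqref{eq-close} with a modulus $\omega$ such that
\begin{equation}\label{eq-Dini}
\int_0^1\omega(r)\frac{\mathrm{d}r}{r}<\infty\quad\text{if }s\neq\tfrac12,\qquad
\int_0^1\omega(r)\log\frac1r\,\frac{\mathrm{d}r}{r}<\infty\quad\text{if }s=\tfrac12.
\end{equation}
If $s\leq1/2$, then $\cP=\R\Phi$. If $s>1/2$, then $\cP$ has a basis $\Phi,\Psi_1,\dots,\Psi_n$, where
\begin{equation*}
\Psi_i=O(|x|^{2s-n-1})\text{ at }0\quad\text{and}\quad\int_{B_r}|\Psi_i-\partial_i\Phi_0|\dd x=o(r^{2s-1})\text{ as }r\to0.
\end{equation*}
Consequently, every $\cL$-harmonic function in $\Omega\setminus\{0\}$ has the form $a\Phi+\sum_ie_i\Psi_i+v$ with $v$ $\cL$-harmonic in $\Omega$, the sum being absent for $s\leq1/2$.
\end{theorem}

Condition \eqref{eq-Dini}, including the logarithm at $s=1/2$, is also necessary.

\begin{theorem}\label{thm-converse}
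Let $\omega$ be a modulus for which \eqref{eq-Dini} fails. Then there is a kernel satisfying \eqref{eq-k} and \eqref{eq-close}, with $\Lambda=2$ and $k_0(z)=|z|^{-n-2s}$, for which some $P\in\cP$ belongs to none of the spaces $\cP_\delta$. If $\int_0^1\omega(r)\dd r/r=\infty$, the kernel can be chosen so that this holds for all nonzero $P$ in an infinite dimensional subspace of $\cP$.
\end{theorem}

Let us comment on the proofs. Theorem~\ref{thm-dim} is reduced to entire solutions by an inversion built from $\Phi$, an idea of Serrin--Weinberger~\cite{SW66}. We then follow the determinant of a family of inner products across scales, as in \cite{CM97,Li97,LW00}. The new difficulty is that a solution of growth $2s-\delta$ is influenced, through its tail, by about $1/\delta$ dyadic scales at once. Li's trace argument, combined with the usual sup bound, leads to $\delta^{-2}$. To reach $\delta^{-\theta}$ we regard the tail as a Hilbert--Schmidt source term and remove its low Dirichlet modes (Lemma~\ref{lem-trace}). The examples turn the same mechanism around: we prescribe the solutions first and let the kernel read, from scales closer to the origin, the correction needed at each point. Theorem~\ref{thm-Bocher} rests on a multipole expansion, in $L^1$, of the error made on each dyadic annulus when $\cL$ is replaced by $\cL_0$.

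Section~\ref{sec-prelim} fixes the notation and lists the known results that we use. Section~\ref{sec-split} contains the decomposition of singular solutions and the inversion. Theorem~\ref{thm-dim} is proved in Section~\ref{sec-Liouville} and Theorem~\ref{thm-Bocher} in Section~\ref{sec-Bocher}. The examples for Theorems~\ref{thm-sharp} and~\ref{thm-converse} are constructed in Section~\ref{sec-examples}.

\section{Preliminaries}\label{sec-prelim}

We write $B_r=B_r(0)$ and $r_j=2^{-j}$ for $j\in\mathbb{Z}$. The notation $A\lesssim B$ means $A\leq CB$, where $C$ depends only on $n,s,\Lambda$ unless we say otherwise, and $A\eqsim B$ means $A\lesssim B\lesssim A$. The tail space $L^1_{2s}$ consists of the functions with $\int_{\R^n}|u|(1+|y|)^{-n-2s}\dd y<\infty$. Put
\begin{equation*}
\cE(u,\varphi)=\int_{\R^n}\int_{\R^n}(u(x)-u(y))(\varphi(x)-\varphi(y))k(x,y)\dd y\dd x.
\end{equation*}
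As in \cite{KL25}, a function $u\in W^{s,2}_{\mathrm{loc}}(\Omega)\cap L^1_{2s}$ is \emph{$\cL$-harmonic} in an open set $\Omega$ if it is continuous in $\Omega$ and $\cE(u,\varphi)=0$ for all $\varphi\in C_c^\infty(\Omega)$. By mollification one may then test with any $\varphi\in W^{s,2}(\R^n)$ compactly supported in $\Omega$. Weak solutions have continuous representatives, which we always use. The class \eqref{eq-k} is invariant under the scaling $k\mapsto r^{n+2s}k(r\cdot,r\cdot)$.

The next lemma combines the local boundedness and Caccioppoli estimates of Di Castro--Kuusi--Palatucci~\cite{DCKP16}. See \cite{KKP17} for the present class of solutions and \cite[Section~2]{KMS15} for the passage from $L^2$ to $L^1$.

\begin{lemma}\label{lem-int}
If $u$ is $\cL$-harmonic in $B_{2r}(x_0)$, then
\begin{equation*}
\sup_{B_r(x_0)}|u|+r^{s-n/2}[u]_{W^{s,2}(B_r(x_0))}\lesssim r^{2s}\int_{\R^n}\frac{|u(y)|}{(r+|y-x_0|)^{n+2s}}\dd y.
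\end{equation*}
\end{lemma}

We denote by $\dot H^s\subset L^{2n/(n-2s)}(\R^n)$ the completion of $C_c^\infty(\R^n)$ in the Gagliardo seminorm. The form $\cE$ is an equivalent inner product on $\dot H^s$. Since $n>2s$, points have zero capacity, so $C_c^\infty(\R^n\setminus\{0\})$ is dense in $\dot H^s$.

In \cite[Section~5]{KL25}, $\Phi$ is obtained as a positive multiple of a locally uniform limit of the Green functions $G^R(\cdot,0)$ of the balls $B_R$. These satisfy $G^R(x,0)\eqsim|x|^{2s-n}$ for $|x|\leq R/2$ by \cite{KKL23}. The normalization of $\Phi$ plays no role here, so we let $\Phi$ be the limit itself. It is $\cL$-harmonic in $\R^n\setminus\{0\}$, and
\begin{equation}\label{eq-Phi}
\Phi(x)\eqsim|x|^{2s-n}\quad\text{for all }x\neq0.
\end{equation}

\begin{lemma}\label{lem-rem}
We have $\cP_{2s}=\R\Phi$. If $u$ is $\cL$-harmonic in $\Omega\setminus\{0\}$ and $u=o(|x|^{2s-n})$ at $0\in\Omega$, then $u$ is $\cL$-harmonic in $\Omega$.
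\end{lemma}

\begin{proof}
For $P\in\cP_{2s}$ apply Theorem~\ref{thm-KL}(ii) to $P+C\Phi$ with $C$ large. For the second claim apply Theorem~\ref{thm-KL}(i) to $u+\Phi$ in a small ball; the coefficient $a$ must equal $1$.
\end{proof}

\section{Singular part and Kelvin transform}\label{sec-split}

This section reduces the study of isolated singularities first to the space $\cP$, and then to entire solutions of another operator of the same class.

\begin{proposition}\label{prop-split}
Let $u$ be $\cL$-harmonic in $\Omega\setminus\{0\}$, where $0\in\Omega$. There is a unique $P\in\cP$ such that $u-P$ is $\cL$-harmonic in $\Omega$. We call $P$ the \emph{singular part} of $u$.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem-rem}. Let $B_{4\rho}\Subset\Omega$. Choose $\eta\in C_c^\infty(\Omega)$ equal to $1$ in $B_{4\rho}$, $\zeta\in C_c^\infty(B_{3\rho})$ equal to $1$ in $B_{2\rho}$, and $\xi\in C_c^\infty(B_\rho)$ equal to $1$ near $0$. For $\varphi\in C_c^\infty(\R^n\setminus\{0\})$ we have $\cE(u,\zeta\varphi)=0$, and hence
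\begin{equation*}
\cE(\eta u,\varphi)=-\cE((1-\eta)u,\zeta\varphi)+\cE(\xi u,(1-\zeta)\varphi)+\cE((\eta-\xi)u,(1-\zeta)\varphi).
\end{equation*}
In each of the first two terms the arguments have separated supports, so these terms are bounded by a constant times $\int|\varphi|(1+|x|)^{-n-2s}\dd x$. In the third, $(\eta-\xi)u\in W^{s,2}(\R^n)$. Thus $\varphi\mapsto\cE(\eta u,\varphi)$ is bounded in the norm of $\dot H^s$, and it equals $\cE(h,\varphi)$ for some $h\in\dot H^s$.

The function $P=\eta u-h$ is $\cL$-harmonic in $\R^n\setminus\{0\}$. It tends to $0$ at infinity by Lemma~\ref{lem-int} with $r=|x_0|/2$, because $\eta u\in L^1$ and $h\in L^{2n/(n-2s)}$. Finally, $u-P=(1-\eta)u+h$ belongs to $W^{s,2}_{\mathrm{loc}}(\Omega)$ and solves the equation in $\Omega\setminus\{0\}$. As the origin has zero capacity, it solves the equation in $\Omega$.
\end{proof}

Let $x^*=x/|x|^2$ and define
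\begin{equation*}
u^*(x)=\frac{u(x^*)}{\Phi(x^*)},\qquad k^*(x,y)=\frac{\Phi(x^*)\Phi(y^*)}{|x|^{2n}|y|^{2n}}\,k(x^*,y^*).
\end{equation*}
By \eqref{eq-Phi} and the identity $|x^*-y^*|=|x-y|/(|x||y|)$, the kernel $k^*$ satisfies \eqref{eq-k} with a constant $\Lambda^*=\Lambda^*(n,s,\Lambda)$. We mark the objects associated with $k^*$ by a star.

\begin{proposition}\label{prop-Kelvin}
The map $P\mapsto P^*$ is a linear isomorphism of $\cP$ onto $\cH^*$, and it maps $\cP_\delta$ onto $\cH^*_\delta$ for every $\delta\in(0,2s]$.
\end{proposition}

\begin{proof}
A change of variables shows that $u\in L^1_{2s}$ if and only if $u^*\in L^1_{2s}$. The continuous functions in $W^{s,2}_{\mathrm{loc}}(\R^n\setminus\{0\})$ form an algebra that contains $\Phi^{\pm1}$ and is invariant under $x\mapsto x^*$. Let $u\in L^1_{2s}$ and $\varphi$ belong to this algebra, with $\varphi$ compactly supported in $\R^n\setminus\{0\}$. Subtracting the integrands and changing variables, we find
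\begin{align*}
\cE(u,\Phi\varphi)-\cE(\Phi,u\varphi)&=\iint\big(u(x)\Phi(y)-u(y)\Phi(x)\big)(\varphi(x)-\varphi(y))k(x,y)\dd y\dd x\\
&=\cE^*(u^*,(\Phi\varphi)^*).
\end{align*}
Since $\cE(\Phi,u\varphi)=0$, the function $u$ is $\cL$-harmonic in $\R^n\setminus\{0\}$ if and only if $u^*$ is $\cL^*$-harmonic there. By \eqref{eq-Phi}, $u\to0$ at infinity if and only if $u^*=o(|x|^{2s-n})$ at $0$. By Lemma~\ref{lem-rem} for $\cL^*$, this is equivalent to $u^*\in\cH^*$. The statement about $\delta$ is immediate from \eqref{eq-Phi}.
\end{proof}

\section{Liouville theorem for sign-changing solutions}\label{sec-Liouville}

We now prove Theorem~\ref{thm-dim}. Fix $\delta\in(0,2s]$; the implicit constants below do not depend on it. For $R\geq1$ consider the positive definite quadratic form
\begin{equation*}
Q_R(u)=\int_{\R^n}u(y)^2\max\{R,|y|\}^{\delta-n-4s}\dd y,\qquad u\in\cH_\delta.
\end{equation*}
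The growth condition shows that it is finite, and that for each $u\in\cH_\delta$
\begin{equation}\label{eq-Qdecay}
Q_R(u)=O(R^{-\delta})\quad\text{as }R\to\infty.
\end{equation}
The exponent $\theta$ comes from the following trace estimate.

\begin{lemma}\label{lem-trace}
If $u_1,\dots,u_d\in\cH_\delta$ are orthonormal with respect to $Q_R$, then
\begin{equation*}
R^{\delta-n-4s}\sum_{i=1}^d\int_{B_R}u_i^2\dd x\lesssim\delta^{-\frac{n}{n+4s}}.
\end{equation*}
\end{lemma}

\begin{proof}
By scaling we may take $R=1$. Let $V$ be the span of the $u_i$. The sum is a trace, so it is the same for every orthonormal basis of $V$. For $u\in V$ and $x\in B_2$ put
\begin{equation*}
f_u(x)=2\int_{\R^n\setminus B_4}u(y)k(x,y)\dd y.
\end{equation*}
The Cauchy--Schwarz inequality gives $f_u(x)^2\lesssim Q_1(u)\int_{|y|>4}|y|^{-n-\delta}\dd y\lesssim Q_1(u)/\delta$. Since $u\mapsto f_u(x)$ is linear, every orthonormal family in $V$ satisfies
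\begin{equation}\label{eq-HS}
\sum_if_{u_i}(x)^2\lesssim\delta^{-1},\qquad x\in B_2.
\end{equation}

Let $(\phi_j)$ be an orthonormal basis of $L^2(B_2)$ consisting of Dirichlet eigenfunctions of $\cL$, with eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$. The min-max principle and Weyl's law for the fractional Laplacian \cite{BG59} give $\lambda_j\gtrsim j^{2s/n}$. The function
\begin{equation*}
v_u=\sum_j\lambda_j^{-1}\langle f_u,\phi_j\rangle\phi_j
\end{equation*}
solves $\cL v_u=f_u$ weakly in $B_2$ and vanishes outside $B_2$. Since also $\cL(u\mathbf{1}_{B_4})=f_u$ in $B_2$, the function $w_u=u\mathbf{1}_{B_4}-v_u$ is $\cL$-harmonic in $B_2$.

Let $m=\lceil\delta^{-n/(n+4s)}\rceil$, so that $m^{-4s/n}\delta^{-1}\leq m$, and let
\begin{equation*}
V'=\{u\in V:\langle f_u,\phi_j\rangle=0\text{ for }j=1,\dots,m\}.
\end{equation*}
Choose the orthonormal basis of $V$ so that $u_1,\dots,u_{d'}$ span $V'$; then $d-d'\leq m$. For $u\in V'$ we have $\|v_u\|_{L^2}^2\lesssim m^{-4s/n}\|f_u\|_{L^2(B_2)}^2$. By \eqref{eq-HS},
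\begin{equation*}
\sum_{i\leq d'}\|v_{u_i}\|_{L^2}^2\lesssim m,\qquad\text{and}\qquad\|v_u\|_{L^2}^2\lesssim mQ_1(u)\quad\text{for }u\in V'.
\end{equation*}
Because $w_u$ vanishes outside $B_4$, Lemma~\ref{lem-int} yields
\begin{equation*}
w_u(x)^2\lesssim\|u\|_{L^2(B_4)}^2+\|v_u\|_{L^2}^2\lesssim mQ_1(u),\qquad x\in B_1,\ u\in V'.
\end{equation*}
By linearity again, $\sum_{i\leq d'}w_{u_i}(x)^2\lesssim m$ in $B_1$. Hence $\sum_{i\leq d'}\int_{B_1}u_i^2\dd x\lesssim m$. Each of the remaining $d-d'\leq m$ terms is at most $Q_1(u_i)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dim}]
Let $V\subset\cH_\delta$ have finite dimension $d$, and let $D(R)>0$ be the Gram determinant of $Q_R$ in a fixed basis of $V$. We have
\begin{equation*}
-R\frac{\mathrm{d}}{\mathrm{d}R}Q_R(u)=(n+4s-\delta)R^{\delta-n-4s}\int_{B_R}u^2\dd x.
\end{equation*}
The quantity $-R(\log D)'(R)$ is the trace of this form with respect to $Q_R$. By Lemma~\ref{lem-trace} it is at most $C\delta^{1-\theta}$, so
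\begin{equation*}
D(R)\geq D(1)R^{-C\delta^{1-\theta}}\quad\text{for }R\geq1.
\end{equation*}
On the other hand, Hadamard's inequality and \eqref{eq-Qdecay} give $D(R)=O(R^{-\delta d})$. Letting $R\to\infty$, we obtain $d\leq C\delta^{-\theta}$. This bounds $\dim\cH_\delta$. The same bound for $\cL^*$ and Proposition~\ref{prop-Kelvin} take care of $\dim\cP_\delta$.

If $u=O(|x|^{\delta-n})$ at $0$, then its singular part $P$ lies in $\cP_\delta$, because $v=u-P$ is bounded near $0$. If also $\Omega=\R^n$ and $u=O(|x|^{2s-\delta})$ at infinity, then $v\in\cH_\delta$, because $P\to0$ at infinity.
\end{proof}

\section{B\^ocher type theorem}\label{sec-Bocher}

This section contains the proof of Theorem~\ref{thm-Bocher}. Concavity of $\omega$ is not needed here, and we replace $\omega(r)$ by the larger nondecreasing function $\sup_{t\geq1}t^{-s}\omega(tr)$. Its value at $r_j$ is at most $2\sum_{i\geq0}2^{-si}\omega(r_{j-i})$, so \eqref{eq-Dini} is preserved. With $\omega_j=\omega(r_j)$ we then have
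\begin{equation}\label{eq-omega}
\omega(tr)\leq t^s\omega(r)\text{ for }t\geq1,\qquad\sum_{j\geq0}\omega_j<\infty,\qquad\sum_{j\geq0}j\omega_j<\infty\text{ if }s=\tfrac12.
\end{equation}

We measure a function at scale $r$ by the quantities
\begin{align*}
M(u,r)&=\int_{\R^n}|u(y)|\min\Big\{1,\frac{r}{|y|}\Big\}^2\dd y=2r^2\int_r^\infty\|u\|_{L^1(B_t)}\frac{\mathrm{d}t}{t^3},\\
N_j(u)&=M(u,r_j)+r_j^n\|u(r_j\cdot)\|_{W^{s,2}(A)},\qquad A=\{1/4<|x|<4\}.
\end{align*}
If $M(u,1)<\infty$, then $u\in L^1_{2s}$ and $M(u,r)$ decreases to $0$ as $r\to0$. If $u$ is $\cL$- or $\cL_0$-harmonic in $\{r_j/8<|x|<8r_j\}$, then Lemma~\ref{lem-int} and a covering argument give
\begin{equation}\label{eq-NM}
N_j(u)+r_j^n\sup_{r_jA}|u|\lesssim M(u,r_j).
\end{equation}

We need a few facts about $\cL_0$, whose form we denote by $\cE_0$. As $k_0$ is even, $|\cL_0\varphi|\leq C_\varphi(1+|x|)^{-n-2s}$ for $\varphi\in C_c^\infty(\R^n)$, uniformly in the class \eqref{eq-k}. So $\cL_0u$ is a distribution for every $u\in L^1_{2s}$, and by scaling
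\begin{equation}\label{eq-test}
|\langle\cL_0u,\varphi(\cdot/r)\rangle|\leq C_\varphi r^{-2s}M(u,r).
\end{equation}
Distributional solutions of $\cL_0u=0$ are $\cL_0$-harmonic, as one sees by applying Lemma~\ref{lem-int} to their mollifications. The symbol of $\cL_0$ satisfies $\sigma(\xi)\eqsim|\xi|^{2s}$. Since $k_0(z)-\Lambda^{-1}|z|^{-n-2s}$ is a nonnegative L\'evy density, the heat kernel $p_t$ of $\cL_0$ is the convolution of an isotropic stable density with a probability measure. Hence, for $a=0,1,2$,
\begin{equation}\label{eq-heat}
\sup_{x\in\R^n}\int_{B_r(x)}|D^ap_t|\dd y\lesssim t^{-a/2s}\min\{1,r^nt^{-n/2s}\}.
\end{equation}
The fundamental solution $\Phi_0=\int_0^\infty p_t\dd t$ satisfies $\cL_0\Phi_0=\delta_0$. Integrating \eqref{eq-heat} in $t$, and using \eqref{eq-test} for the lower bound, we get
\begin{equation}\label{eq-Phi0}
M(\Phi_0,r)\lesssim r^{2s},\qquad M(e\cdot\nabla\Phi_0,r)\eqsim|e|r^{2s-1}\quad\text{for }e\in\R^n\text{ if }s>\tfrac12.
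\end{equation}

Fix $\zeta\in C_c^\infty(\{1/2<|x|<2\})$ such that the functions $\zeta_j=\zeta(\cdot/r_j)$, $j\in\mathbb{Z}$, sum to $1$ in $\R^n\setminus\{0\}$. For a distribution $F$ supported in $\{r_j/2\leq|x|\leq2r_j\}$, let $\|F\|_j$ be the least constant such that
\begin{equation*}
|\langle F,\varphi\rangle|\leq\|F\|_j\,r_j^{-2s}\|\varphi(r_j\cdot)\|_{W^{s,2}(B_4)}\quad\text{for all }\varphi\in C^\infty(\R^n).
\end{equation*}

\begin{lemma}\label{lem-error}
If $N_j(u)<\infty$, then the distribution $\langle F_j[u],\varphi\rangle=(\cE_0-\cE)(u,\zeta_j\varphi)$ satisfies $\|F_j[u]\|_j\lesssim\omega_jN_j(u)$.
\end{lemma}

\begin{proof}
Rescale $r_j$ to $1$. By \eqref{eq-close} and \eqref{eq-omega}, the difference of the rescaled kernels is at most $\omega_j(1+|x|+|y|)^s|x-y|^{-n-2s}$. The integral over $A\times A$ is thus $\lesssim\omega_j[u]_{W^{s,2}(A)}[\zeta\varphi]_{W^{s,2}(A)}$. In the remaining part we may assume $x\in\operatorname{supp}\zeta$ and $y\notin A$, so that $|x-y|\gtrsim1+|y|$. That part is
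\begin{equation*}
\lesssim\omega_j\int_A|\varphi(x)|\int_{\R^n}\frac{|u(x)|+|u(y)|}{(1+|y|)^{n+s}}\dd y\dd x\lesssim\omega_j\|\varphi\|_{L^2(A)}\big(\|u\|_{L^2(A)}+M(u,1)\big).\qedhere
\end{equation*}
\end{proof}

Let $\kappa\in\{0,1\}$ with $\kappa<2s$. If $\|F\|_j<\infty$, then $F$ is a bounded functional on $\dot H^s$ and $\Phi_0*F\in\dot H^s$. We subtract from this potential its multipole expansion up to order $\kappa$:
\begin{equation*}
Z_0F=\Phi_0*F-\langle F,1\rangle\Phi_0,\qquad Z_1F=Z_0F+\sum_{i=1}^n\langle F,y_i\rangle\,\partial_i\Phi_0.
\end{equation*}
Then $\cL_0Z_\kappa F=F$ in $\R^n\setminus\{0\}$. Define
\begin{equation*}
\mu_\kappa(r)=r^{2s-\kappa}\quad\text{for }r\leq1,\qquad\mu_\kappa(r)=1+\int_1^r\tau^{2s-\kappa-2}\dd\tau\quad\text{for }r>1.
\end{equation*}

\begin{lemma}\label{lem-multipole}
For all $j,l\in\mathbb{Z}$ we have $N_l(Z_\kappa F)\lesssim\|F\|_j\,\mu_\kappa(r_l/r_j)$.
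\end{lemma}

\begin{proof}
By scaling we may assume $j=0$ and $\|F\|_0=1$. Let $g\in C_c^\infty(B_r)$ with $|g|\leq1$, and let $h=\Phi_0*g$. As $\Phi_0$ is even,
\begin{equation*}
\langle Z_\kappa F,g\rangle=\langle F,h-T_\kappa h\rangle,
\end{equation*}
where $T_\kappa$ is the Taylor polynomial of degree $\kappa$ at $0$. Split $h=h_1+h_2$ with $h_1=\int_0^1p_t*g\dd t$. By \eqref{eq-heat},
\begin{align*}
\|h_2-T_\kappa h_2\|_{C^1(B_4)}&\lesssim\int_1^\infty t^{-(\kappa+1)/2s}\min\{1,r^nt^{-n/2s}\}\dd t\lesssim\mu_\kappa(r),\\
\|T_\kappa h_1\|_{C^1(B_4)}&\lesssim\int_0^1t^{-\kappa/2s}\min\{1,r^nt^{-n/2s}\}\dd t\lesssim\min\{1,r^{2s-\kappa}\}.
\end{align*}
We estimate $h_1$ in two ways. Since $|p_t*g|\leq1$ and $|\nabla p_t*g|\lesssim t^{-1/2s}$, we have $\|p_t*g\|_{W^{s,2}(B_4)}\lesssim t^{-1/2}$ for $t\leq1$, whence $\|h_1\|_{W^{s,2}(B_4)}\lesssim1$. Moreover $\widehat{h_1}=\sigma^{-1}(1-e^{-\sigma})\widehat g$, so Sobolev's inequality gives
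\begin{equation*}
\|h_1\|_{W^{s,2}(\R^n)}\lesssim\|g\|_{H^{-s}(\R^n)}\lesssim\|g\|_{L^{2n/(n+2s)}}\lesssim r^{n/2+s},
\end{equation*}
which is at most $r^{2s}$ for $r\leq1$. Taking the supremum over $g$, we obtain $\|Z_\kappa F\|_{L^1(B_r)}\lesssim\mu_\kappa(r)$. Since $\mu_\kappa(tr)\lesssim t^{2s}\mu_\kappa(r)$ for $t\geq1$, and $2s<2$, it follows that $M(Z_\kappa F,r)\lesssim\mu_\kappa(r)$ for all $r>0$.

For $|l|\geq4$ the lemma now follows from \eqref{eq-NM}. For $|l|\leq3$ we use $\|\Phi_0*F\|_{\dot H^s}\lesssim1$, and apply \eqref{eq-NM} and \eqref{eq-Phi0} to the subtracted terms.
\end{proof}

We shall use the discrete Gronwall lemma in this form: a sequence $x_J\geq0$ with $x_J\leq C+C\sum_{0\leq j<J}\omega_jx_j$ for all large $J$ is bounded.

\begin{proof}[Proof of Theorem~\ref{thm-Bocher}]
Let $P\in\cP$. By Proposition~\ref{prop-Kelvin}, $P=O(|x|^{2s-n})$ at infinity. So $M_j\coloneqq M(P,r_j)$ is finite, and it is nonincreasing in $j$. Write $F_j=F_j[P]$. By \eqref{eq-NM} and Lemma~\ref{lem-error}, $\|F_j\|_j\lesssim\omega_jM_j$. The equation $\cL P=0$ gives $\cL_0P=\sum_{j\geq0}F_j$ in $B_1\setminus\{0\}$. In Steps 1--3 the constants may depend on $P$ and $\omega$.

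\emph{Step 1: expansion.} Suppose that $\kappa\in\{0,1\}$, $\kappa<2s$, and
\begin{equation}\label{eq-sum}
\sum_{j\geq0}\omega_jM_j\mu_\kappa(2^j)<\infty.
\end{equation}
By Lemma~\ref{lem-multipole}, the series $Z=\sum_{j\geq0}Z_\kappa F_j$ converges in the norm $M(\cdot,1)$. In $B_1$ the distribution $\cL_0(P-Z)$ is supported at the origin, so it is a finite sum $\sum_\alpha c_\alpha\partial^\alpha\delta_0$. By \eqref{eq-test} its action on $\varphi(\cdot/r)$ is $o(r^{-2s})$, which forces $c_\alpha=0$ for $|\alpha|\geq2s$. Therefore
\begin{equation*}
P=Z+a\Phi_0+e\cdot\nabla\Phi_0+h,
\end{equation*}
where $h$ is $\cL_0$-harmonic in $B_1$, and $e=0$ if $s\leq1/2$. As $h$ is bounded near $0$ and $M(h,1)<\infty$, we have $M(h,r)\lesssim r^{2s}$ for $r\leq1$. Thus, for $J\geq0$,
\begin{equation}\label{eq-main}
M(P-e\cdot\nabla\Phi_0,r_J)\lesssim r_J^{2s}+\sum_{j\geq0}\omega_jM_j\mu_\kappa(r_J/r_j).
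\end{equation}

\emph{Step 2: the order of $P$.} Take $\kappa=0$ if $s\leq1/2$ and $\kappa=1$ if $s>1/2$, and put $\beta=2s-\kappa$. Then $\mu_\kappa$ is bounded if $s\neq1/2$, while $\mu_\kappa(r)=1+\log r$ for $r>1$ if $s=1/2$. By \eqref{eq-omega}, $\varepsilon_J\coloneqq\sum_{j\geq J}\omega_j\mu_\kappa(2^j)$ is finite and tends to $0$. In particular \eqref{eq-sum} holds, and \eqref{eq-main} and \eqref{eq-Phi0} give
\begin{equation*}
M_J\lesssim r_J^\beta+\varepsilon_JM_J+\sum_{0\leq j<J}\omega_jM_j(r_J/r_j)^\beta.
\end{equation*}
For large $J$ we absorb the middle term. Gronwall's lemma then shows that $M_J\lesssim r_J^\beta$, so $P\in\cP_\beta$ by \eqref{eq-NM}. If $s\leq1/2$, then $\beta=2s$, and Lemma~\ref{lem-rem} finishes the proof.

\emph{Step 3: the dipole moment.} From now on $s>1/2$. Then $\mu_0(r)\eqsim r^{2s-1}\min\{1,r\}$, and by Step 2 the nonincreasing sequence $Y_J=\sup_{j\geq J}r_j^{1-2s}M_j$ is finite. Hence \eqref{eq-sum} holds also with $\kappa=0$, and \eqref{eq-main} provides $e\in\R^n$ such that
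\begin{equation}\label{eq-dipole}
r_J^{1-2s}M(P-e\cdot\nabla\Phi_0,r_J)\lesssim r_J+Y_J\sum_{j\geq J}\omega_j+\sum_{0\leq j<J}\omega_jY_j\frac{r_J}{r_j}.
\end{equation}
The right-hand side tends to $0$, that is, $M(P-e\cdot\nabla\Phi_0,r)=o(r^{2s-1})$. By \eqref{eq-Phi0} this property determines $e=e(P)$ uniquely. So $e:\cP\to\R^n$ is linear, and $e(\Phi)=0$.

Suppose that $e(P)=0$. By \eqref{eq-main} and monotonicity in $J$,
\begin{equation*}
Y_J\lesssim r_J+\sum_{j\geq0}\omega_jY_j\min\{1,r_J/r_j\},
\end{equation*}
which is at most the right-hand side of \eqref{eq-dipole}. Absorbing the middle term there and applying Gronwall's lemma to $Y_J/r_J$, we get $M_J\lesssim r_J^{2s}$. Thus $P\in\cP_{2s}=\R\Phi$.

\emph{Step 4: existence of dipoles.} It remains to show that $e$ is onto. Let $X$ be the Banach space of functions with
\begin{equation*}
\|u\|_X=\sup_{l\in\mathbb{Z}}r_l^{1-2s}N_l(u)<\infty.
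\end{equation*}
It contains $\partial_i\Phi_0$ by \eqref{eq-NM} and \eqref{eq-Phi0}. Lemmas~\ref{lem-error} and~\ref{lem-multipole} give
\begin{equation}\label{eq-contr}
r_l^{1-2s}N_l(Z_0F_j[u])\lesssim\omega_j\min\{1,r_l/r_j\}\|u\|_X.
\end{equation}
Hence, for large $J$, the linear operator $\mathcal{T}u=\sum_{j\geq J}Z_0F_j[u]$ has norm less than $1$ on $X$. Let $u\in X$ solve $u=\partial_i\Phi_0+\mathcal{T}u$. For $\varphi\in C_c^\infty(B_{r_J}\setminus\{0\})$,
\begin{equation*}
\cE_0(u,\varphi)=\sum_{j\geq J}\langle F_j[u],\varphi\rangle=\cE_0(u,\varphi)-\cE(u,\varphi).
\end{equation*}
So $u$ is $\cL$-harmonic in $B_{r_J}\setminus\{0\}$. Let $\Psi_i$ be its singular part. By \eqref{eq-contr} and dominated convergence, $M(\mathcal{T}u,r)=o(r^{2s-1})$. Also $M(u-\Psi_i,r)=O(r^{2s})$, since $u-\Psi_i$ is bounded near $0$. Therefore $M(\Psi_i-\partial_i\Phi_0,r)=o(r^{2s-1})$, and $\Phi,\Psi_1,\dots,\Psi_n$ is a basis of $\cP$. The pointwise bound for $\Psi_i$ was proved in Step 2, and the last assertion of the theorem follows from Proposition~\ref{prop-split}.
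\end{proof}

\section{Construction of singular solutions}\label{sec-examples}

Theorems~\ref{thm-sharp} and~\ref{thm-converse} both follow from a lemma that produces one kernel for a prescribed linear space of solutions. Let
\begin{equation*}
A_j=\{r_{j+1}\leq|x|<r_j\}\quad(j\geq0),\qquad IU(x)=\mathrm{p.v.}\int_{\R^n}\frac{U(x)-U(y)}{|x-y|^{n+2s}}\dd y.
\end{equation*}
Given a nondecreasing $\omega:(0,\infty)\to(0,1/2]$ and $U\in L^1_{2s}\cap C^2(\R^n\setminus\{0\})$, put
\begin{equation*}
\cG U(x)=|x|^{n+2s}\Big(|IU(x)|+\int_{2|x|<|y|<1}\frac{|U(x)|+|U(y)|}{|y|^{n+2s}}\,\omega(|y|)\dd y\Big).
\end{equation*}

\begin{lemma}\label{lem-real}
Let $(U_i)$ be a countable family in $L^1_{2s}\cap C^2(\R^n\setminus\{0\})$. Let $V$ be a linear space of finitely supported sequences $c=(c_i)$, and write $u_c=\sum_ic_iU_i$. Suppose that for each $i$ and each $j\geq0$ there is a bounded measurable function $\chi_{i,j}$, vanishing outside $B_{r_{j+2}}$, such that
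\begin{gather}
\int\chi_{i,j}\dd y=0,\qquad\int\chi_{i,j}u_c\dd y=c_i\quad\text{for all }c\in V,\label{eq-read}\\
\sum_i\cG U_i(x)|\chi_{i,j}(y)|\leq4^{-n-2s}\omega(|x|)\quad\text{for all }x\in A_j,\ y\in\R^n.\label{eq-small}
\end{gather}
Then there is a symmetric measurable function $b$ with $|b(x,y)|\leq\omega(\max\{|x|,|y|\})$ such that, for the kernel $k=(1+b)|x-y|^{-n-2s}$, every $u_c$ with $c\in V$ is $\cL$-harmonic in $B_1\setminus\{0\}$.

Moreover, if $\delta\in(0,n]$ and $\|\chi_{i,j}\|_\infty=o(2^{j\delta})$ as $j\to\infty$ for each $i$, then for nonzero $c\in V$ the singular part of $u_c$ is not $O(|x|^{\delta-n})$ at $0$.
\end{lemma}

\begin{proof}
We define $b(x,y)=b(y,x)$ for $x\in A_j$ and $y\in B_{r_{j+2}}$ by induction on $j$, and we set $b=0$ for all other pairs. Let $O_j=\bigcup_{0\leq l\leq j-2}A_l$, which is empty for $j\leq1$. At step $j$ the values $b(x,y)$ with $x\in A_j$ and $y\in O_j$ are already defined and bounded by $\omega(|y|)$. For $x\in A_j$ and $y\in B_{r_{j+2}}$ set
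\begin{align*}
\lambda_i(x)&=IU_i(x)+\int_{O_j}\frac{U_i(x)-U_i(z)}{|x-z|^{n+2s}}\,b(x,z)\dd z,\\
b(x,y)&=|x-y|^{n+2s}\sum_i\lambda_i(x)\chi_{i,j}(y).
\end{align*}
For $z\in O_j$ we have $|z|>2|x|$, so $|\lambda_i(x)|\leq(2/|x|)^{n+2s}\cG U_i(x)$. As $|x-y|\leq2|x|$, \eqref{eq-small} gives $|b(x,y)|\leq\omega(|x|)$, and the induction continues.

For $c\in V$ and $x\in A_j$, dominated convergence and \eqref{eq-read} yield
\begin{equation*}
\tfrac12\cL u_c(x)=\sum_ic_i\lambda_i(x)+\sum_i\lambda_i(x)\int(u_c(x)-u_c(y))\chi_{i,j}(y)\dd y=0.
\end{equation*}
Now $b(x,y)$ vanishes unless $|x-y|\geq\max\{|x|,|y|\}/2$, and $u_c$ is $C^2$ away from $0$. Fubini's theorem therefore gives $\cE(u_c,\varphi)=\int\varphi\,\cL u_c\dd x=0$ for $\varphi\in C_c^\infty(B_1\setminus\{0\})$.

If the singular part of $u_c$ is $O(|x|^{\delta-n})$, then so is $u_c$. In that case $|c_i|\leq\|\chi_{i,j}\|_\infty\|u_c\|_{L^1(B_{r_j})}\to0$ as $j\to\infty$, and $c=0$.
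\end{proof}

To verify \eqref{eq-small} we use three elementary observations. Let $\cG_0\geq\cG$ be defined like $\cG$, with $\omega$ replaced by $1$ and the integral extended over all $|y|>2|x|$. First, $\cG_0$ is subadditive, and $\cG_0[2^{ln}U(2^l\cdot)](x)=\cG_0U(2^lx)$. Second, if $f\in C^2$ is supported in the interior of $A_0$ and has mean zero, then
\begin{equation}\label{eq-bump}
\cG_0f\leq C_f\,g,\qquad g(x)\coloneqq\min\{|x|^{n+2s},|x|^{-1}\}.
\end{equation}
Indeed, this is clear for $|x|\leq2$, and for $|x|>2$ the cancellation gives $|If(x)|\lesssim\|f\|_{L^1}|x|^{-n-2s-1}$. Third, since $n+2s>2$,
\begin{equation}\label{eq-geom}
\sum_{l\geq0}t_l\,g(2^lx)\lesssim t_j\quad\text{for }x\in A_j,\quad\text{whenever }0<t_{l+1}\leq t_l\leq4t_{l+1}\text{ for all }l.
\end{equation}

For Theorem~\ref{thm-sharp} we need a large space of coefficient vectors in which each coordinate can be recovered from the whole vector with very small weights. An eigenspace of a Hadamard matrix does this. It plays the role of an explicit substitute for a Kashin subspace \cite{Kas77}.

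\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
We apply Lemma~\ref{lem-real} with $\omega\equiv\varepsilon$. A tensor power of a Daubechies wavelet \cite{Dau88} provides $\psi\in C_c^2(\R^n)$ with mean zero such that the functions $2^{an/2}\psi(2^ax-q)$, $a\in\mathbb{Z}$, $q\in\mathbb{Z}^n$, are orthonormal. Fix $\ell_0\geq1$ so large that for each $\ell\geq\ell_0$ there is a set $E_\ell\subset\mathbb{Z}^n$ of exactly $2^{n(\ell-\ell_0)}$ points $q$ for which $\psi(2^\ell\cdot-q)$ is supported in the interior of $A_0$.

Let $\Gamma\geq1$ be a constant to be chosen, and let $T_\ell$ be the power of $2$ with
\begin{equation*}
\Gamma2^{\ell(n+4s)}\leq T_\ell<2\Gamma2^{\ell(n+4s)}.
\end{equation*}
Then $T_{\ell+1}>2T_\ell$, and hence $T_{\ell+1}\geq4T_\ell$. The index set $\mathcal{I}_\ell=\{\ell\}\times\{0,\dots,T_\ell-1\}\times E_\ell$ has $D_\ell=2^{n(\ell-\ell_0)}T_\ell$ elements, again a power of $2$. Let $(S_{ii'})_{i,i'\in\mathcal{I}_\ell}$ be the corresponding tensor power of $2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. This matrix is symmetric and orthogonal, has trace zero, and has entries $\pm D_\ell^{-1/2}$. Thus
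\begin{equation*}
V_\ell=\{c\in\R^{\mathcal{I}_\ell}:Sc=c\}
\end{equation*}
has dimension $D_\ell/2$. We take $V=\bigoplus_{\ell\geq\ell_0}V_\ell$.

For $i=(\ell,t,q)\in\mathcal{I}_\ell$ and an integer $w\geq0$, put $l=wT_\ell+t$ and
\begin{equation*}
\psi_{i,w}(x)=2^{ln}\psi(2^{l+\ell}x-q),\qquad\widetilde\psi_{i,w}(x)=2^{\ell n}\psi(2^{l+\ell}x-q).
\end{equation*}
Both are supported in $A_l$. The support determines $l$, and the scale then determines $\ell$. So distinct pairs $(i,w)$ give distinct wavelets, and the two families are biorthogonal. Define
\begin{equation*}
U_i=\sum_{w\geq0}2^{-w}\psi_{i,w},\qquad
\chi_{i,j}=2^{w_j}\sum_{i'\in\mathcal{I}_\ell}S_{ii'}\widetilde\psi_{i',w_j},\quad\text{where }w_j=\lfloor j/T_\ell\rfloor+2.
\end{equation*}
Then $U_i\in L^1(\R^n)\cap C^2(\R^n\setminus\{0\})$ and $U_i=O(|x|^{1/T_\ell-n})$. The function $\chi_{i,j}$ has mean zero, and $\int\chi_{i,j}u_c\dd y=\sum_{i'}S_{ii'}c_{i'}=c_i$ for $c\in V$. This is \eqref{eq-read}.

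The support of $\chi_{i,j}$ lies in the annuli $A_l$ with $j+T_\ell<l<j+3T_\ell$. These are contained in $B_{r_{j+2}}$, and for fixed $j$ they are disjoint for different $\ell$. Hence, for each $y$, only one value of $\ell$ contributes to the sum in \eqref{eq-small}. Since the translates of $\psi$ have bounded overlap,
\begin{equation}\label{eq-chi}
\|\chi_{i,j}\|_\infty\lesssim2^{\lfloor j/T_\ell\rfloor}2^{\ell n}D_\ell^{-1/2}.
\end{equation}
Next, $|I\psi(z)|\lesssim(1+|z|)^{-n-2s}$ gives $\sum_q|I[\psi(2^\ell\cdot-q)]|\lesssim2^{2s\ell}$, and we also have $\sum_q|\psi(2^\ell\cdot-q)|\lesssim1$. The proof of \eqref{eq-bump} therefore shows that $\sum_{q\in E_\ell}\cG_0[\psi(2^\ell\cdot-q)]\lesssim2^{2s\ell}g$. By \eqref{eq-geom}, for $x\in A_j$,
\begin{equation*}
\sum_{i\in\mathcal{I}_\ell}\cG U_i(x)\lesssim2^{2s\ell}\sum_{l\geq0}2^{-\lfloor l/T_\ell\rfloor}g(2^lx)\lesssim2^{2s\ell}2^{-\lfloor j/T_\ell\rfloor}.
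\end{equation*}
Together with \eqref{eq-chi}, this bounds the left-hand side of \eqref{eq-small} by
\begin{equation*}
C\sup_\ell2^{\ell(n+2s)}D_\ell^{-1/2}\leq C'\Gamma^{-1/2},
\end{equation*}
where $C'$ does not depend on $\Gamma$. So \eqref{eq-small} holds if $\Gamma=\Gamma(n,s,\varepsilon)$ is large.

Let $k$ be the kernel given by Lemma~\ref{lem-real}. By \eqref{eq-chi} and the last part of that lemma with $\delta=n$, the map sending $c$ to the singular part of $u_c$ is injective. It maps $V_\ell$ into $\cP_{1/T_\ell}$ for all large $\ell$. Hence, with constants depending on $n,s,\varepsilon$,
\begin{equation*}
\dim\cP_{1/T_\ell}\geq D_\ell/2\gtrsim2^{\ell n}T_\ell\gtrsim T_\ell^{\theta}.
\end{equation*}
The ratios $T_{\ell+1}/T_\ell$ are bounded, the spaces $\cP_\delta$ increase as $\delta$ decreases, and each contains $\Phi$. So $\dim\cP_\delta\geq c\,\delta^{-\theta}$ for all $\delta\in(0,2s]$. By Proposition~\ref{prop-Kelvin}, the kernel $k^*$ gives the statement about entire solutions.
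\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-converse}]
We may replace $\omega$ by $\min\{\omega,1/2\}$. In this proof let $\omega_l=\omega(r_{l+1})$. Then $\omega_j\leq\omega(|x|)$ on $A_j$, and $\omega_{l+1}\leq\omega_l\leq2\omega_{l+1}$ by concavity.

\emph{Case 1: $\sum_l\omega_l=\infty$.} Choose smooth functions $f_i$, $i\in\mathbb{N}$, with disjoint compact supports in the interior of $A_0$, such that $\int f_i=0$ and $\int f_i^2=1$. For $\gamma_i\in(0,1)$ let $m_{i,0}=1$ and $m_{i,l+1}=(1-\gamma_i\omega_l)m_{i,l}$. Then $m_{i,l}\to0$ as $l\to\infty$, so $\sum_{l\geq j}\gamma_i\omega_lm_{i,l}=m_{i,j}$. Define
\begin{equation*}
U_i=\sum_{l\geq0}\gamma_i\omega_lm_{i,l}\,2^{ln}f_i(2^l\cdot),\qquad\chi_{i,j}=\frac{1}{m_{i,j+2}}\sum_{l\geq j+2}f_i(2^l\cdot).
\end{equation*}
Then $U_i\in L^1(\R^n)$, and \eqref{eq-read} holds for all finitely supported $c$. By \eqref{eq-bump} and \eqref{eq-geom} with $t_l=\omega_lm_{i,l}$,
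\begin{equation*}
\cG U_i(x)\|\chi_{i,j}\|_\infty\leq C_i\gamma_i\omega_j\quad\text{for }x\in A_j,
\end{equation*}
where $C_i$ depends only on $n$, $s$, and $f_i$. At each point $y$ at most one of the functions $\chi_{i,j}$, $i\in\mathbb{N}$, is nonzero. So \eqref{eq-small} holds once each $\gamma_i$ is small enough. Since $\omega_l\to0$, the norm $\|\chi_{i,j}\|_\infty$ grows subexponentially in $j$. By Lemma~\ref{lem-real}, for $c\neq0$ the singular part of $u_c$ lies in no $\cP_\delta$.

\emph{Case 2: $s=1/2$ and $\sum_l(l+1)\omega_l=\infty$.} Let $\omega'_l=\min\{\omega_l,(l+1)^{-2}\}$. By Cauchy condensation, $\sum_l(l+1)\omega_l'=\infty$ as well. For $\gamma\in(0,1/2]$ put
\begin{equation*}
m_0=1,\qquad m_{l+1}=(1-\gamma(l+1)\omega'_l)m_l,\qquad a_l=\gamma\omega'_lm_l.
\end{equation*}
Then $m_l\to0$ and $\sum_{l\geq j}(l+1)a_l=m_j$. Since $m_{l+1}\geq(1-\frac{1}{2(l+1)})m_l$, we have $m_{2j+6}\gtrsim m_j$, and $1/m_j$ grows at most polynomially. Here and below the constants do not depend on $\gamma$.

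Let $z(x)=x_1(1+|x|^2)^{-(n+1)/2}$. Its harmonic extension to the upper half-space is $x_1((1+t)^2+|x|^2)^{-(n+1)/2}$. Hence $Iz$ is a constant multiple of $x_1(1+|x|^2)^{-(n+3)/2}$, and $|x|^{n+1}|Iz|\lesssim g$. We apply Lemma~\ref{lem-real} to the single function
\begin{equation*}
U=\sum_{l\geq0}a_l2^{ln}z(2^l\cdot),\qquad\text{with}\qquad\chi_j(y)=\frac{\operatorname{sgn}(y_1)\,\mathbf{1}_{B_{r_{j+2}}}(y)}{\|U\|_{L^1(B_{r_{j+2}})}}.
\end{equation*}
All terms of $U$ have the sign of $x_1$, and $\|z\|_{L^1(B_R)}\eqsim\log R$ for $R\geq2$. Thus $U\in L^1_{2s}\cap C^\infty(\R^n\setminus\{0\})$, \eqref{eq-read} holds, and
\begin{equation*}
\|U\|_{L^1(B_{r_{j+2}})}\gtrsim\sum_{l\geq2j+6}(l+1)a_l\gtrsim m_j.
\end{equation*}

Let $x\in A_j$. By \eqref{eq-geom} with $t_l=\omega_lm_l$, we have $|x|^{n+1}|IU(x)|\lesssim\gamma\omega_jm_j$. From $a_l\leq\gamma m_l(l+1)^{-2}$ we get
\begin{equation*}
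\sup_{|y|\geq|x|}|U(y)|\lesssim\sum_{l\geq0}a_l2^{n\min\{l,j\}}\lesssim\frac{\gamma m_j}{(j+1)|x|^n}.
\end{equation*}
By concavity, $\int_{2|x|<|y|<1}\omega(|y|)|y|^{-n-1}\dd y\lesssim(j+1)\omega(|x|)/|x|$. Altogether $\cG U(x)\lesssim\gamma m_j\omega(|x|)$, while $\|\chi_j\|_\infty\lesssim1/m_j$. So \eqref{eq-small} holds for small $\gamma$, and by Lemma~\ref{lem-real} the singular part of $U$ lies in no $\cP_\delta$.
\end{proof}

\end{document}
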